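\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}

\title[The regularity threshold for non-dense orbits]{The regularity threshold for Schmidt games and non-dense forward orbits of partially hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schmidt games; Hausdorff dimension; Partially hyperbolic diffeomorphisms; Non-dense orbits}

\begin{document}

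\begin{abstract}
Let $f:M\to M$ be a $C^r$ partially hyperbolic diffeomorphism, and let $E(f,y)$ be the set of points whose forward orbit stays away from $y$. We prove that $E(f,y)$ is hyperplane absolute winning, on $M$ and on every unstable manifold, whenever $r$ exceeds a finite number $\kappa(f)$ that measures non-conformality. This covers every $C^\infty$ partially hyperbolic diffeomorphism. The threshold is exact: for every $r>1$ there is a $C^r$ example with $\kappa(f)=r$ for which $E(f,y)$ is not even winning for Schmidt games. A question of Wu asks whether $\bigcap_{i=1}^NE(f_i,y)$ has full Hausdorff dimension. We show that the answer is yes in class $C^\infty$ and no in every finite class $C^r$. For a single map, full Hausdorff dimension holds already in class $C^1$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Non-dense orbits and Schmidt games}
In a hyperbolic system, the points whose orbit avoids a neighborhood of a given point usually form a null set of full Hausdorff dimension. Urba\'nski \cite{U} established full dimension for $C^2$ expanding maps and transitive Anosov diffeomorphisms, and Wu \cite{Wu2} for all $C^{1+\theta}$ partially hyperbolic diffeomorphisms. It is stronger to be winning for the game of Schmidt \cite{S}, and stronger still to be hyperplane absolute winning (HAW) \cite{BFKRW}. These properties allow one to intersect the sets that come from different maps.

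Winning is known for toral endomorphisms \cite{D,BFK} and for affine maps of homogeneous spaces \cite{AGK}. The nonlinear results known to us require expansion that is one-dimensional, conformal, or of product type; see \cite{T,Wu1,Wu3} and, more recently, \cite{HLWY,J}. For the non-conformal case, Wu \cite{Wu2} followed \cite{KW1} and used a modified game built from the map itself. Such a game cannot handle two maps at once, and \cite{Wu2} ends by asking whether the non-dense sets of finitely many partially hyperbolic diffeomorphisms intersect in full dimension. In this paper we determine the smoothness needed for the classical games, and we answer that question.

\subsection{Statement of results}
Throughout, $M$ is a closed connected manifold of dimension $n$. A diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ with $u=\dim E^u\ge1$ and a Riemannian metric such that $Tf$ contracts $E^s$, expands $E^u$, and
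$$\|T_xfv^s\|<\|T_xfv^c\|<\|T_xfv^u\|$$
for all unit vectors $v^\sigma\in E_x^\sigma$. Put $E^{cs}=E^s\oplus E^c$. For $y\in M$ and $Y\subset M$ let
$$E(f,y)=\{z\in M:\inf_{k\ge0}\dist(f^kz,y)>0\},\qquad E(f,Y)=\bigcap_{y\in Y}E(f,y),$$
and let $E_x(f,y)=E(f,y)\cap W^u(x)$. A subset of a manifold is \emph{thick} if it meets every nonempty open set in full Hausdorff dimension. Our starting point is the following.

\begin{theorem}[Wu \cite{Wu1,Wu2}]\label{wu}
Let $f$ be a $C^{1+\theta}$ partially hyperbolic diffeomorphism. Then $E_x(f,y)$ is winning for modified Schmidt games induced by $f$. For countable $Y$, the set $E(f,Y)$ is thick in $M$ and in every unstable manifold. If $Tf|E^u$ is conformal, then $E_x(f,y)$ is winning for Schmidt games.
\end{theorem}

Write $\mathbf m(A)=\|A^{-1}\|^{-1}$ and define
$$\kappa(f)=\inf\{s>1:\ \exists m\ge1\ \ \forall x\in M,\ \ \|T_xf^m|E^u\|\le\mathbf m(T_xf^m|E^u)^s\}.$$
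This number is always finite, and it equals $1$ in the conformal case. We allow non-integer $r$ in $C^r$, with the usual H\"older meaning.

\begin{main}\label{main1}
Let $f$ be a $C^r$ partially hyperbolic diffeomorphism with $r>\kappa(f)$; for instance, let $f$ be any $C^\infty$ partially hyperbolic diffeomorphism. Let $S\subset M$ be a $C^r$ immersed submanifold with $T_xS\not\subset E^{cs}_x$ for all $x\in S$. Then $E(f,y)\cap S$ is HAW in $S$ for every $y\in M$. In particular, $E(f,y)$ is HAW in $M$, and $E_x(f,y)$ is HAW in $W^u(x)$ for every $x$.
\end{main}

\begin{corollary}\label{cor}
Let $f_1,f_2,\dots$ be $C^\infty$ partially hyperbolic diffeomorphisms of $M$, and let $Y$ be countable. Then $\bigcap_iE(f_i,Y)$ is HAW, and hence thick.
\end{corollary}

For a single map, the dimension statements of Theorem \ref{wu} need no H\"older condition.

\begin{main}\label{main2}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism and let $Y$ be countable. Then $E(f,Y)$ is thick in $M$. It is also thick in every $u$-dimensional $C^1$ submanifold transverse to $E^{cs}$, and so in every unstable manifold.
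\end{main}

The regularity assumptions in Main Theorem \ref{main1} and Corollary \ref{cor} are really needed.

\begin{main}\label{main3}
Let $1<r<\infty$.
\begin{enumerate}
\item There is a $C^r$ partially hyperbolic diffeomorphism $f$ with $u=2$ and $\kappa(f)=r$, together with points $x,y$, such that neither $E(f,y)$ nor $E_x(f,y)$ is winning for Schmidt games.
\item For every $\kappa>r$ there are a manifold $M$, a point $y\in M$, and $C^r$ partially hyperbolic diffeomorphisms $f_1,\dots,f_N$ of $M$ with $u=2$ and $\kappa(f_i)\le\kappa$, such that
$$\dim_H\bigcap_{i=1}^NE(f_i,y)<\dim M.$$
Already for two of these maps, the intersection is not thick.
\end{enumerate}
\end{main}

Section 2 describes the games and three basic strategies. Main Theorem \ref{main1} is proved in Section 3. There Alice restores bounded distortion after each long block of iterates, by following one branch of Yomdin's reparametrization \cite{Y} in the form developed for curves by Burguet \cite{B}. Section 4 proves Main Theorem \ref{main2} with a tree construction as in \cite{Mc1,U,Wu2} and weights as in the potential game of \cite{FSU}. Section 5 proves Main Theorem \ref{main3} by perturbing along a wandering domain, a device familiar from \cite{CV}.

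\section{Schmidt games and hyperplane games}
\subsection{The games}
In Schmidt's $(\alpha,\beta)$-game, Bob and Alice alternately choose nested closed balls. Bob starts with any ball. Each move of Alice multiplies the radius by $\alpha$, and each later move of Bob multiplies it by $\beta$. A set is \emph{$\alpha$-winning} if, for every $\beta\in(0,1)$, Alice can force the limit point into it. It is \emph{winning} if it is $\alpha$-winning for some $\alpha$.

The hyperplane absolute game has a parameter $\beta\in(0,1/3)$ and is played on an open set $U\subset\R^d$. Bob starts with a closed ball in $U$. When his ball has radius $\rho$, Alice deletes a neighborhood of radius at most $\beta\rho$ of an affine hyperplane. Bob then chooses a closed ball of radius at least $\beta\rho$ in what remains of his ball. A set is \emph{HAW} if, for every $\beta$, Alice can force it to meet the intersection of Bob's balls.

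\begin{proposition}[\cite{S,Mc2,BFKRW,KW2}]\label{games}
\begin{enumerate}
\item An $\alpha$-winning set is $\alpha'$-winning for $\alpha'<\alpha$. Winning is invariant under bi-Lipschitz maps.
\item The HAW property is invariant under $C^1$ diffeomorphisms, so it is defined on manifolds by means of charts.
\item HAW sets are winning and thick. Countable intersections of HAW sets are HAW.
\end{enumerate}
\end{proposition}

\subsection{Three strategies}
Fix $\beta$ and write $r=p+\theta$ with $p\ge1$ an integer and $0<\theta\le1$. In this subsection, constants depend only on $\beta$, $r$ and the dimensions. The \emph{relative radius} of $B'\subset B$ is the ratio of the two radii.

By deleting the largest allowed neighborhood of a hyperplane through the center, Alice multiplies the radius by a factor in $[\beta,1/2]$. So for any $\sigma\le1$ she can force a relative radius in $(\beta\sigma,\sigma]$. We call this \emph{shrinking}.

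The first lemma is a form of \cite[Lemma 3.9]{FKMS}.

\begin{lemma}\label{poly}
For each degree $k$ there is $\gamma>0$ with the following property. Let $P$ be a vector-valued polynomial of degree at most $k$, and let $B$ be Bob's ball. Then Alice can force a ball of relative radius at least $\gamma$ on which $|P|\ge\gamma\sup_B|P|$.
\end{lemma}
\begin{proof}
We may assume that $P$ is scalar, that $B$ is the unit ball, and that $\sup_B|P|=1$. If $\sup_B|\nabla P|\le1/4$, then $|P|\ge1/2$ on $B$. Otherwise, by induction on $k$, Alice forces a ball of radius at least $\gamma_1$ on which $|\nabla P|\ge\gamma_1$. She shrinks it to a radius $\rho$ comparable to a small constant. Then she deletes the $\beta\rho$-neighborhood of the zero set of the affine approximation of $P$ at the center. On the next ball, $|P|\ge\gamma_1\beta\rho-C\rho^2\ge\gamma_1\beta\rho/2$.
\end{proof}

\begin{definition}
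Let $G$ be a $C^r$ map from $B=B(t_0,\rho)$ to a Euclidean space, and put $G_B(t)=G(t_0+\rho t)$ for $|t|\le1$. The \emph{size} of $G$ on $B$ is $\ell(G,B)=\inf\|DG_B\|$. Let $[G]_B$ be the maximum of $\sup\|D^iG_B\|$ for $2\le i\le p$ and of the $\theta$-H\"older constant of $D^pG_B$. We call $G$ \emph{straight} on $B$ if $\ell(G,B)>0$ and $[G]_B\le\beta\ell(G,B)/4$.
\end{definition}

If $B'\subset B$ has relative radius $\sigma$, then
\begin{equation}\label{scale}
\ell(G,B')\ge\sigma\ell(G,B),\qquad [G]_{B'}\le\sigma^{1+\theta}[G]_B.
\end{equation}
So straightness passes to smaller balls. If $G$ is straight on $B$ with size $\ell$, then $\|DG_B(t)-DG_B(0)\|\le\beta\ell/4$ and $\|DG_B\|\le2\ell$.

\begin{lemma}\label{straight}
Suppose that $\ell(G,B)>0$ and $[G]_B\le R\,\ell(G,B)$ with $R\ge1$. Then Alice can force a ball of relative radius at least $cR^{-1/(r-1)}$ on which $G$ is straight.
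\end{lemma}
\begin{proof}
Alice shrinks to a ball $B_1$ of relative radius $\sigma$, where $\beta<\sigma R^{1/(r-1)}\le1$. Put $h=G_{B_1}$ and $\ell_1=\ell(G,B_1)$. The H\"older constant of $D^ph$ is at most $\sigma^rR\,\ell(G,B)\le\ell_1$. Let $P$ be the Taylor polynomial of $Dh$ of degree $p-1$ at $0$, and let $A=\sup\|P\|$. Then $\|Dh-P\|\le\ell_1$. Since all norms on polynomials of bounded degree are equivalent, also $[G]_{B_1}\le C(A+\ell_1)$.

By Lemma \ref{poly}, Alice forces a ball $B_2\subset B_1$ of relative radius at least $\gamma$ on which $\|P\|\ge\gamma A$. On this ball, $\|Dh\|\ge\ell_1$ and $2\|Dh\|\ge\|Dh\|+\ell_1\ge\gamma A$. Hence $[G]_{B_2}\le C\ell(G,B_2)$. By \eqref{scale}, shrinking by one more constant factor makes $G$ straight.
\end{proof}

As in \cite{BFK}, it is essential to avoid $m$ obstacles in $O(\log m)$ moves.

\begin{lemma}\label{avoid}
Let $G$ be straight on $B$ with size $\ell$, let $Z$ be a set of at most $m$ points, and put $q=\lfloor\log_2m\rfloor+1$. Then Alice can force a ball $B'$ of relative radius at least $\beta^q$ with $\dist(G(B'),Z)\ge\beta^q\ell/2$.
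\end{lemma}
\begin{proof}
Choose a unit vector $e$ such that $\psi=\langle G_B,e\rangle$ satisfies $|\nabla\psi(0)|\ge\ell$. Let $a$ be a median of the numbers $\langle z,e\rangle$, $z\in Z$. In the rescaled coordinates, Alice deletes the $\beta$-neighborhood of $\{t:\psi(0)+\nabla\psi(0)\cdot t=a\}$. On Bob's next ball $|\psi-a|\ge\beta\ell/2$, and $\psi-a$ has constant sign. So at least half of the points of $Z$ are at distance at least $\beta\ell/2$ from the image of that ball. Alice repeats this with the remaining points. By \eqref{scale}, $q$ moves suffice.
\end{proof}

\section{$E(f,y)$ is winning}
Let $f$ and $S$ be as in Main Theorem \ref{main1}. We may assume $r<\infty$, and we fix $s$ with $\kappa(f)<s<r$. Embed $M$ smoothly in a Euclidean space and use the induced norms. Let $\phi:U\to S$ be a $C^r$ chart and put $G_k=f^k\circ\phi$. Let $B_0\subset U$ be Bob's first ball.

\begin{lemma}\label{growth}
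There are $c_0>0$ and $\lambda>1$ such that, for all $x\in M$, $t\in B_0$ and $k,m\ge0$,
$$\|T_xf^m\|\ge c_0\lambda^m,\qquad \|DG_{k+m}(t)\|\ge c_0\|T_{G_k(t)}f^m\|^{1/s}\,\|DG_k(t)\|.$$
\end{lemma}
\begin{proof}
The first inequality is the expansion of $E^u$. Put $\mathbf m_m(x)=\mathbf m(T_xf^m|E^u)$. Domination gives $\|T_xf^m|E^{cs}\|\le C\mathbf m_m(x)$. Together with the definition of $\kappa(f)$ and submultiplicativity, this gives $\|T_xf^m\|\le C\mathbf m_m(x)^s$ for all $m$.

Let $\pi^u$ be the projection onto $E^u$ along $E^{cs}$. By the hypothesis on $S$, $\|\pi^uD\phi\|$ is bounded below on $B_0$. By domination, $\|DG_k\|\le C\|\pi^uDG_k\|$ for all $k$. Finally, $\|\pi^uDG_{k+m}(t)\|\ge\mathbf m_m(G_k(t))\|\pi^uDG_k(t)\|$.
\end{proof}

Put $\chi=\dfrac{r-s}{s(r-1)}>0$.

\begin{lemma}\label{gain}
There is $c_1>0$ such that for every large $m$ there is $\epsilon_m>0$ with the following property. If $G_k$ is straight on Bob's ball $B\subset B_0$ with size $\ell\le\epsilon_m$, then Alice can force a ball on which $G_{k+m}$ is straight with size at least $c_1\lambda^{\chi m}\ell$.
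\end{lemma}
\begin{proof}
Put $g=(G_k)_B$, $x=g(0)$ and $\Lambda=\|T_xf^m\|\ge1$. Extend $f^m$ to a map $F$ near $M$ by composing with the nearest point projection, so that $\|DF(x)\|=\Lambda$. Write
$$g=x+\ell\tilde g,\qquad F(x+\ell z)=F(x)+\ell DF(x)z+\mathcal R(z).$$
The map $\tilde g$ takes values in $\{|z|\le2\}$ and has bounded $C^{p,\theta}$ norm. On that ball the $C^{p,\theta}$ norm of $\mathcal R$ is at most $C_m\ell^{1+\theta}$. So for small $\epsilon_m$,
$$[G_{k+m}]_B\le\Lambda[G_k]_B+C'_m\ell^{1+\theta}\le2\Lambda\ell.$$
For small $\epsilon_m$ we also have $\|T_{g(t)}f^m\|\ge\Lambda/2$ for $|t|\le1$. Lemma \ref{growth} then gives $\ell(G_{k+m},B)\ge c\Lambda^{1/s}\ell$, with $c$ independent of $m$.

Apply Lemma \ref{straight} with $R=C\Lambda^{1-1/s}$. By \eqref{scale}, the resulting size is at least
$$c'\Lambda^{\frac1s-\frac{s-1}{s(r-1)}}\ell=c'\Lambda^\chi\ell\ge c_1\lambda^{\chi m}\ell.\qedhere$$
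\end{proof}

We prove Main Theorem \ref{main1} in a form that allows the target to move.

\begin{theorem}\label{winning}
For every sequence $(y_k)$ in $M$, the set of $t\in U$ with $\inf_k\dist(G_k(t),y_k)>0$ is HAW.
\end{theorem}
\begin{proof}
Fix $\beta$ and $B_0$. For $q=\lfloor\log_2m\rfloor+1$, the number $\beta^q$ decays only polynomially in $m$. So we can fix $m$ with $c_1\lambda^{\chi m}\beta^q\ge1$. Alice first shrinks until $G_0$ is straight. Fix $\epsilon\le\epsilon_m/2$ smaller than the size at that moment.

Suppose that, for some multiple $k$ of $m$, the map $G_k$ is straight on Bob's ball with size at least $\beta\epsilon$. Alice plays the following round.
\begin{enumerate}
\item She shrinks until the size of $G_k$ lies in $[\beta\epsilon,\epsilon]$. This is possible because one move multiplies the size by at least $\beta$.
\item She applies Lemma \ref{avoid} to $Z=\{f^{-i}(y_{k+i}):0\le i<m\}$. Afterwards the size lies in $[\beta^{q+1}\epsilon,2\epsilon]$.
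\item She applies Lemma \ref{gain}. Afterwards $G_{k+m}$ is straight with size at least $\beta\epsilon$.
\end{enumerate}
So the rounds continue forever. By step (2), every point $t$ that lies in all of Bob's balls satisfies
$$\dist(G_{k+i}(t),y_{k+i})\ge\frac{\beta^{q+1}\epsilon}{2\max_{i'<m}\operatorname{Lip}(f^{-i'})}$$
for all multiples $k$ of $m$ and all $0\le i<m$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1} and Corollary \ref{cor}]
Take $y_k=y$ in Theorem \ref{winning}. The unstable manifolds of a $C^r$ diffeomorphism are $C^r$ \cite{HPS}, so they are admissible choices of $S$. The corollary follows from Proposition \ref{games}.
\end{proof}

\begin{remark}
The proof also applies to $C^r$ expanding endomorphisms with $r>\kappa(f)$, where $E^u=TM$. In step (2), let $Z$ consist of the points of the sets $f^{-i}(y_{k+i})$ that lie within $3\epsilon$ of the image of the center. For small $\epsilon$ there is at most one such point for each $i$. Thus $E(f,y)$ is HAW for every $C^\infty$ expanding map. Winning for non-conformal expanding maps was left open in \cite{Wu3}.
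\end{remark}

\section{Full Hausdorff dimension in class $C^1$}
\begin{proof}[Proof of Main Theorem \ref{main2}]
Let $S$ be a small $C^1$ disc of dimension $u$ transverse to $E^{cs}$. It suffices to prove that $\dim_H(E(f,Y)\cap S)=u$. Indeed, any small open subset of $M$ is smoothly foliated by such discs, and Marstrand's slicing theorem \cite[Chapter 7]{F} then gives thickness in $M$.

Fix $\lambda>1$ below the minimal expansion on $E^u$, and fix a large integer $m$. Constants $c,C$ depend only on $u$. The set $E(f,Y)$ contains $f^{-k}E(f,Y)$ up to a countable set, so we may replace $S$ by an iterate. The tangent spaces of $f^k(S)$ converge uniformly to $E^u$. We may therefore assume that, for some small $\delta$ and every $S_l=f^{lm}(S)$:
\begin{enumerate}
\item[(a)] $f^m$ expands vectors tangent to $S_l$ by at least $\lambda^m$;
\item[(b)] balls in $S_l$ of radius at most $3\delta$, away from the boundary, are $2$-bi-Lipschitz to Euclidean balls, for both the intrinsic and the ambient distance;
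\item[(c)] $\Jac(f^m|S_l)$ varies by a factor of at most $2$ on each such ball.
\end{enumerate}

\emph{Pieces.} A piece of level $l$ is a set $D\subset S$ such that $f^{lm}D$ is a closed $\delta$-ball in $S_l$. Start with one piece of level $0$, far from the boundary. Given a piece $D$ of level $l$, take a maximal $3\delta$-separated set in the $f^m$-image of the concentric half of $f^{lm}D$. The $\delta$-balls about its points define disjoint pieces $D'\subset D$ of level $l+1$, which we call candidates.

By (b) and (c), $\sum_{D'}\vol(f^{lm}D')\ge c\delta^u$. Give each candidate a probability proportional to $\vol(f^{lm}D')$. By (a) and (b), for every $z\in M$,
\begin{equation}\label{prob}
\operatorname{Prob}\{\dist(f^{lm}D',z)\le\delta\lambda^{-m}\}\le C\lambda^{-mu}.
\end{equation}

\emph{Obstacles.} Write $Y=\{y_1,y_2,\dots\}$. Each piece carries a list of weighted pairs $(i,k)$. A piece $D$ of level $l$ receives as new entries all pairs with $lm\le k<(l+1)m$, with weights $2^{-i}/m$. A candidate $D'\subset D$ inherits an entry $(i,k)$ of $D$, with its weight doubled, if and only if
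$$\dist(f^{lm}D',f^{lm-k}y_i)\le\delta\lambda^{-m}.$$
We keep the candidates whose inherited weight is at most $1$.

Every kept piece then has total weight at most $2$. By \eqref{prob}, the mean inherited weight of its candidates is at most $4C\lambda^{-mu}\le1/2$. So the kept candidates have total probability at least $1/2$.

Let $K$ be the limit set of the kept pieces, and let $x\in K$. Since weights double and stay bounded, along the pieces containing $x$ each entry $(i,k)$ is dropped at some level $l$ with $|lm-k|$ bounded in terms of $i$ and $m$. At that level $\dist(f^{lm}x,f^{lm-k}y_i)>\delta\lambda^{-m}$. Hence $\dist(f^kx,y_i)$ is bounded below independently of $k$. Thus $K\subset E(f,Y)$.

\emph{Dimension.} Define a probability measure $\mu$ on $K$ by dividing the mass of each piece among its kept candidates in proportion to their probabilities. By (c),
$$\frac{\mu(D')}{\mu(D)}\le\frac{C}{\Jac(f^m|S_l)(f^{lm}x)}\qquad\text{for every }x\in D'.$$
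Multiply these inequalities over the levels and integrate. This gives $\delta^u\mu(D)\le C^{l+1}\vol(D)$ for each kept piece $D$ of level $l$. These pieces are disjoint and have diameter at most $2\delta\lambda^{-lm}$. So a ball of radius $\rho=\lambda^{-lm}$ has mass $O(C^l\rho^u)$. The mass distribution principle gives
$$\dim_HK\ge u-\frac{\log C}{m\log\lambda}.$$
Now let $m\to\infty$.
\end{proof}

\section{The regularity condition is sharp}
Consider a shear of one unstable coordinate by a function of the other. Suppose that the first coordinate is about to be expanded by $e^{\kappa\ell}$ and the second by $e^\ell$. If $\kappa>r$, a $C^r$-small shear can have any prescribed shape after this expansion. We build a system in which the two expansion rates can be programmed.

\subsection{The unperturbed map}
Fix $\kappa>1$ and $d\ge1$. Take a totally real number field of degree $d+2$. Its ring of integers embeds as a lattice $\Gamma\subset\R^{d+2}$, and we put $\T=\R^{d+2}/\Gamma$. The dual lattice $\Gamma^*$ also lies in the image of the field, so its nonzero vectors have no zero coordinate. We identify $\R^2$ with the first two coordinates of $\R^{d+2}$.

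Let $\mathfrak a=\{t\in\R^{d+2}:\sum t_i=0\}$ and write $e^t=\operatorname{diag}(e^{t_i})$. By Dirichlet's unit theorem there is a lattice $\Delta\subset\mathfrak a$ with $e^a\Gamma=\Gamma$ for $a\in\Delta$. Let $M_0$ be the quotient of $\T\times\mathfrak a$ by $(z,t)\sim(e^az,t-a)$, with the metric $|e^tdz|^2+|dt|^2$. Put
$$\Sigma=\R^2/\Z^2,\qquad M=M_0\times\Sigma,\qquad y=(0,0,0).$$

\emph{Rates.} Let $\mathcal C\subset\mathfrak a$ be the convex body defined by $t_1,t_2\in[1,\kappa]$ and $t_i\in[-3\kappa/d,-1/d]$ for $i\ge3$. Write $\langle t_1,t_2\rangle$ for the vector of $\mathfrak a$ with these first two coordinates and all other coordinates equal. Choose $\tau^*\in\mathcal C$ with $\tau^*_1>\tau^*_2$ whose multiples are dense in $\mathfrak a/\Delta$. Let $\tau:\R/\Z\to\mathcal C$ be smooth and constant within $1/50$ of each point $i/8$. For $i=1,\dots,8$ let its values there be
$$\langle1,1\rangle,\ \langle1,\kappa\rangle,\ \langle\kappa,1\rangle,\ \langle1,\kappa\rangle,\ \langle\kappa,1\rangle,\ \langle1,\kappa\rangle,\ \langle\kappa,1\rangle,\ \tau^*.$$
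We regard $\tau$ as a function of the first coordinate of $\Sigma$.

\emph{The clock.} Choose an embedding $\iota:\R\times(-3,3)\to\Sigma$ such that, for a suitable sign,
$$\iota(\sigma,\zeta)=\begin{cases}(\sigma,\ e^{-\sigma}(10+\zeta)/100),&\sigma\ge-1,\\ (\pm\zeta/100,\ -e^\sigma),&\sigma\le-3.\end{cases}$$
This strip leaves the circle $(\R/\Z)\times\{0\}$ on its lower side, goes once around the torus, and spirals toward the circle from above.

Let $0\le\varphi\le1$ be a bump function with support $[-\frac1{100},\frac1{100}]$ and $\varphi(0)=1$. Put $\varphi_\nu(\sigma)=\varphi(\nu(\sigma-\nu/8))$ and
$$\psi(\sigma)=\epsilon_0e^{-\sigma^2}\Big(1-\sum_{\nu\ge1}c_\nu\varphi_\nu(\sigma)\Big),\qquad 0\le c_\nu<1.$$
Let $X=\iota_*(\chi(\zeta)\psi(\sigma)\partial_\sigma)$, where $\chi$ is a bump function on $(-3,3)$ equal to $1$ on $[-2,2]$. The derivatives of $\iota$ and $\iota^{-1}$ grow at most exponentially in $|\sigma|$. So $X$ extends by zero to a $C^\infty$ vector field on $\Sigma$, with bounds independent of the $c_\nu$.

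We call the support of $\varphi_\nu$ a \emph{stop}. The stops $8j-7,\dots,8j$ are the eight stops of \emph{stage $j$}. By choosing $c_\nu$ we can increase the time needed to cross a stop by any prescribed amount, called its \emph{delay}.

Let $f_0$ be the time-one map of the flow
$$\dot z=0,\qquad \dot t=\tau(\omega),\qquad \dot\omega=X(\omega)\qquad(\omega\in\Sigma).$$
It expands the plane field $E^u=\R^2$ by factors between $e$ and $e^\kappa$. It contracts the other $z$-directions by $e^{-1/d}$ or less. The $(t,\omega)$-directions are invariant. On them $Tf_0$ is nearly isometric, if $\epsilon_0$ is small and the metric on $\Sigma$ is multiplied by a large constant. So $f_0$ is partially hyperbolic, uniformly in the delays.

\subsection{Perturbations}
Fix $z^0\in\T$, $t^0\in\mathfrak a$ and $\sigma^0\in[-1/2,0]$. Define $\Theta$ and $T$ by
$$\Theta'=\psi(\Theta),\quad\Theta(0)=\sigma^0,\qquad T(s)=t^0+\int_0^s\tau(\Theta).$$
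A delay $\ell$ at the stop $\nu$ adds $\ell\,\tau(\nu/8)$ to $T$ from then on. In the coordinates $(z,t,s,\zeta)$, where $\omega=\iota(\Theta(s),\zeta)$ and $|\zeta|\le2$,
$$f_0^k(z,t,s,\zeta)=(z,\ t+T(s+k)-T(s),\ s+k,\ \zeta).$$

Fix a small $\delta$. The sets
$$W_k=\T\times\{|t-T(k)|<2\delta,\ |s-k|<2\delta,\ |\zeta|<2\},\qquad k\ge0,$$
are embedded in $M$ and pairwise disjoint. Let $\chi_k$ be a fixed bump function of $(t-T(k),s-k,\zeta)$, supported in $W_k$. Let it equal $1$ where $|t-T(k)|\le\delta$, $|s-k|\le\delta$ and $|\zeta|\le3/2$. Let $V$ be a small product neighborhood of $\{(z^0,t^0,0)\}\times[-1,1]$, on which $|z_i-z_i^0|<\delta$ and $\chi_k\circ f_0^k=1$ for all $k$. It can be chosen independently of the delays.

For a smooth map $g_k:\T\to\R^2$, let $P_k$ replace $z$ by $z+\chi_kg_k(z)$. We use $g_k\ne0$ only at \emph{free} times, that is, when $\Theta([k-1,k+1])$ meets no stop. For small $\epsilon_0$ there is a free time between any two consecutive stops. We say that $g_k$ has \emph{amplitude} $A$ and \emph{frequency} $\Omega\ge1$ if the function $\tilde g(z)=e^{T(k)}g_k(e^{-T(k)}z)$ on $\R^{d+2}$ satisfies $|\partial^i\tilde g|\le A\Omega^i$ for $0\le i\le r+1$.

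\begin{lemma}\label{cost}
If $k$ is free and $\Theta(k)\le j$, then the $C^r$ distance from $P_k$ to the identity is at most $C_jA\Omega^r$. The constant $C_j$ does not depend on the delays.
\end{lemma}
\begin{proof}
The local coordinates $(e^{T(k)}z,\,t-T(k),\,\omega)$ are related to a fixed finite atlas by maps with uniformly bounded derivatives, because $T(k)$ is within bounded distance of $\Delta$. In these coordinates $P_k-\id=\chi_k\tilde g$. At a free time $ds/d\sigma=\epsilon_0^{-1}e^{\sigma^2}$, so the derivatives of $\chi_k$ are bounded in terms of $j$. The claim follows by interpolation between integer orders.
\end{proof}

We shall make the sum of these distances as small as we like. Then the product $P$ of all the $P_k$ is a $C^r$ diffeomorphism close to the identity, and $f_1=f_0\circ P$ is partially hyperbolic. Since $P$ preserves $E^u$, this is also the unstable bundle of $f_1$. An orbit visits each $W_k$ at most once, so $P$ changes the expansion along any orbit segment by a bounded factor. Hence $\kappa(f_1)\le\kappa$. On $V$ we have
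\begin{equation}\label{conj}
f_1^k=f_0^k\circ(\Psi_k\times\id),\qquad \Psi_k=(\id+g_{k-1})\circ\dots\circ(\id+g_0).
\end{equation}

Orbits approach $y$ during the eighth stop of each stage. Let $k_j$ be the first integer such that $\Theta(k_j-1)$ has reached this stop in stage $j$. Let $a\in\Delta$ be nearest to $T(k_j)$. The delay at this stop will be $L+4$, with $L$ chosen later; it affects neither $k_j$ nor $a$.

At time $k_j$ the $t$-coordinates of points of $V$ lie in $a+\mathcal F$, where $\mathcal F$ is a fixed ball. Choose a finite $1/j$-dense set $\mathcal F_j\subset\mathcal F$. For $\mu\in\mathcal F_j$, the set
$$R_\mu=\{(k,b)\in\mathbb N\times\Delta:\ |\mu+k\tau^*-b|<1/j\}$$
is infinite. Let $R_\mu(L)$ be the set of those $b$ that occur in it with $k\le L$.

\begin{lemma}\label{observe}
\begin{enumerate}
\item Let $f\in\{f_0,f_1\}$ and $x\in V$. Suppose that the coordinates $z,t$ of $f^{k_j}x$ satisfy $|t-a-\mu|<2/j$ and $\dist(e^be^az,0)<1/j$ for some $b\in R_\mu(L)$. Then the orbit of $x$ comes within $C/j$ of $y$, with $C$ independent of $j$.
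\item For $0\ne v\in\R^2$ and any interval $I$, the arcs $e^b(Iv)$ become arbitrarily dense in $\T$ as $k\to\infty$ in $R_\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), at time $k_j+k$ the clock is still in the stop, hence within $C/j$ of $0\in\Sigma$. The $M_0$-coordinate is then $(e^{a+b}z,\,t+k\tau^*-a-b)$.

For (2), we have $b_2\to\infty$ and $b_1-b_2\to\infty$. Hence $|\xi_1e^{b_1}v_1+\xi_2e^{b_2}v_2|\to\infty$ for every nonzero $\xi\in\Gamma^*$. Apply Weyl's criterion.
\end{proof}

The stages are constructed one after another, using a large parameter $\ell$. Constants may depend on all earlier choices, but not on the current $\ell$.

\subsection{A non-winning example}
\begin{proof}[Proof of Main Theorem \ref{main3}(1)]
Take $\kappa=r$ and $d=1$, and modify $\tau$ as follows. Put $\epsilon_j=\epsilon_0e^{-j^2}$. Near the seventh stop of stage $j$, add $\epsilon_j(1,0,-1)$ times a bump function of $(\sigma,\zeta)$ of fixed shape. This bump is supported in $|\zeta|<2$ between the neighboring stops, and equals $1$ over the stop for $|\zeta|\le3/2$.

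The modified $\tau$ is smooth, and the formulas above remain valid along the orbits of $V$. For each $j$, the time that an orbit spends in the first $j$ of these bumps is uniformly bounded. Since $\epsilon_j\to0$, we still have $\kappa(f_1)\le r$.

\emph{Stage $j$.} By Lemma \ref{observe}(2), choose $L$ and a finite set $F\subset\R$ such that, for each $\mu$, the set $e^b(Fe_1)$ is $\frac1{2j}$-dense for some $b\in R_\mu(L)$. Take $q\geq1$ with $2^q\ge|F|$. Let $G:(\R/\Z)^q\to\R$ be smooth and constant on each cube of side $1/4$ centered at a point of $\{0,1/2\}^q$. Let it take all the values in $F$ on these cubes.

Use the delay $\ell^2$ at the second stop, the delay $\ell$ at the seventh, and no delay at the other stops before the eighth. Let $k$ be a free time between the sixth and seventh stops. Then
$$a_1-T_1(k)=(r+\epsilon_j)\ell+O(1),\qquad a_2-T_2(k)=\ell+O(1).$$
For large $\ell$, the second coordinate is the largest one in both $a$ and $T(k)$.

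Choose consecutive multiples $n_1<\dots<n_q$ of $(j+10)!$, with every $2^{n_i}$ comparable to $e^{a_2}$. Take $n_1$ so large that each $e^be^a$, with $b\in\bigcup_\mu R_\mu(L)$, maps balls of radius $2^{-n_1}$ to sets of diameter less than $\frac1{2j}$. The lattices $e^{-t}\Gamma^*$, $t\in\mathfrak a$, form a compact family. So there are $\xi_i\in\Gamma^*$ with
$$|e^{-T(k)}(\xi_i-2^{n_i+2}e_2)|\le C.$$
For large $\ell$ this implies $|\xi_i-2^{n_i+2}e_2|\le2^{n_i}$. Put
$$g_k(z)=e^{-a_1}G(\xi_1\cdot z,\dots,\xi_q\cdot z)\,e_1.$$
This has amplitude $Ce^{-(r+\epsilon_j)\ell}$ and frequency $Ce^\ell$. By Lemma \ref{cost}, its $C^r$ cost is $O(e^{-\epsilon_j\ell})$. Fix $\ell$ so large that the cost is as small as required and $n_1$ exceeds all the exponents $n_i$ of the earlier stages.

\emph{Bob's strategy.} By Proposition \ref{games}, it suffices to defeat Alice for $\alpha=2^{-h}$ with any $h\geq1$, in Euclidean coordinates on $V$ or on a local unstable manifold in $V$. Take $\beta=2^{-10}$.

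Inside any ball of radius $2^{-n_i}$ there is a ball of radius $\beta2^{-n_i}$ on which $\xi_i\cdot z$ is within $1/8$ of any prescribed value modulo $1$. By nesting such balls, Bob finds a ball on which the perturbations of the stages $j<h$ act as a translation of $z$. He starts inside it, with a radius such that Alice's radii are the successive powers of $2^{-(h+10)}$. He can arrange that the first of these is at least $2^{-n_1}$ for stage $h$, by taking the parameters $\ell$ large enough in the construction; alternatively, he nests balls through finitely many stages only and uses the fact that the gaps between consecutive exponents $n_i$ tend to infinity. Then all the radii $2^{-n_i}$ of all later stages occur among Alice's radii.

Suppose that Alice's ball has the radius $2^{-n_1}$ of stage $j$, and that $\Psi_k$ is a translation on it. Let $z$ be the torus coordinate of its center. Bob chooses $\mu$ within $1/j$ of $t-a$, where $t$ is the coordinate of the center at time $k_j$. He then chooses $b\in R_\mu(L)$ and $g\in F$ with
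$$\dist\big(e^b(e^a\Psi_kz+ge_1),0\big)\le\tfrac1{2j}.$$
By his replies at the radii $2^{-n_1},\dots,2^{-n_q}$, he places the point $(\xi_i\cdot\Psi_k(\cdot))_i$ in a cube on which $G=g$. On the resulting ball $\Psi_{k+1}$ is again a translation. By Lemma \ref{observe}(1), the $f_1$-orbit of each point of that ball comes within $C/j$ of $y$.

So the limit point is not in $E(f_1,y)$, and $f=f_1$ is the required map. Main Theorem \ref{main1} shows that $\kappa(f_1)=r$.
\end{proof}

\subsection{Moving a set off itself}
Fix $j$. Let $K_L\subset\T$ be the set of $z$ for which there is $\mu\in\mathcal F_j$ such that $\dist(e^bz,0)\ge\frac1{2j}$ for all $b\in R_\mu(L)$.

\begin{lemma}\label{sparse}
There is $q_0=q_0(j)$ with the following property. For every finite set $\mathcal D\subset\R^2\setminus\{0\}$ and every $J$, there are $\theta_0,\dots,\theta_{J-1}\in\R$, an integer $L$ and $\rho>0$ such that
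$$\#\{h:\dist(z+\theta_hv,K_L)\le2\rho\}\le q_0\qquad\text{for all }z\in\T,\ v\in\mathcal D.$$
\end{lemma}
\begin{proof}
Let $q_1$ be the cardinality of some finite $\frac1{8j}$-dense subset of $\T$. Fix $v\in\mathcal D$, $\mu\in\mathcal F_j$ and a set $H$ of $q_1$ indices. Consider those $\theta\in\R^J$ such that, for some $(k,b)\in R_\mu$, the open balls of radius $\frac1{4j}$ about the points $e^b\theta_hv$, $h\in H$, cover $\T$. This set is open, and it is dense by Lemma \ref{observe}(2).

Choose $\theta$ in the intersection of these finitely many sets, and let $L$ bound the values of $k$ that are used. For every $z$, each $H$ then contains an index $h$ with $\dist(e^b(z+\theta_hv),0)<\frac1{4j}$. So for small $\rho$, each $\mu$ accounts for fewer than $q_1$ of the indices being counted. Take $q_0=q_1|\mathcal F_j|$.
\end{proof}

A \emph{horizontal shear} of the plane is a map $(v_1,v_2)\mapsto(v_1+g(v_2),v_2)$. Vertical shears are defined symmetrically. The point of the next lemma is that the number of shears is bounded. Its proof uses small digits as registers with unknown contents, an idea from \cite{BC}.

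\begin{lemma}\label{separate}
Let $\pi_1,\dots,\pi_m:\R^2\to\T$ be affine maps with Lipschitz constants at most $\Lambda$, where $\Lambda\ge1$. Let $K\subset\T$ and $\mathcal K=\bigcup_i\pi_i^{-1}(K)$. Let $J>2q^2$, $\rho>0$ and $\theta_0,\dots,\theta_{J-1}\in\R$ satisfy
$$\#\{h:\min_i\dist(\pi_i(v+\theta_he_1),K)\le\rho\}\le q\qquad\text{for all }v\in\R^2.$$
Then for all small $\varepsilon$ there are five shears, alternately horizontal and vertical and beginning with a horizontal one, such that:
\begin{enumerate}
\item their functions satisfy $|g^{(i)}|\le C_i\varepsilon^{-2i}$ for all $i\ge0$;
\item if $H$ is their composition, then the part of $\mathcal K\cap H^{-1}\mathcal K$ in any unit square is covered by $C\varepsilon^{-3}$ squares of side $\varepsilon^2$.
\end{enumerate}
The constants and the bound on $\varepsilon$ depend only on $\T,m,\Lambda,J,\rho$ and $\theta$.
\end{lemma}
\begin{proof}
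Divide $\R$ into \emph{coarse intervals} of a common length in $\varepsilon\Z\cap[\frac\rho{12\Lambda},\frac\rho{6\Lambda}]$. Partition $\T^m$ into $A$ sets of diameter less than $\rho/2$, numbered $0,\dots,A-1$. The \emph{type} of a coarse interval with left endpoint $x$ is the number of the set that contains $(\pi_i(x,0))_i$. Write $I(x)$ for the coarse interval containing $x$, and $\alpha(x)$ for its type. Let $\theta_h'$ be a multiple of $\varepsilon$ nearest to $\theta_h$.

For a type $\alpha$ and a coarse interval $I$, put
$$\mathcal B(\alpha,I)=\{h\in\Z/J:\ v+\theta'_he_1\in\mathcal K\text{ for some }v\text{ with }\alpha(v_1)=\alpha,\ v_2\in I\}.$$
The hypothesis, applied at any one such $v$, gives $|\mathcal B(\alpha,I)|\le q$. Since $J>2q^2$, we can choose $\phi(\alpha,I)\in\{0,\dots,J-1\}$ such that neither $\phi(\alpha,I)$ nor $\phi(\alpha,I)+1$ lies in $\mathcal B(\alpha,I)-\mathcal B(\alpha,I)$ modulo $J$.

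Define functions with values in $\{0,\dots,J-1\}$ by
$$h(x)=\lfloor x/\varepsilon\rfloor\bmod J,\qquad w(x)=\lfloor x/(J^{\alpha(x)}\varepsilon)\rfloor\bmod J.$$
Define the shears
\begin{align*}
S(v)&=v-\theta'_{h(v_2)}e_1,\qquad U(v)=v-\varepsilon w(v_1)e_2,\\
Z(v)&=v+\varepsilon\sum_\alpha\phi(\alpha,I(v_2))J^\alpha e_1,
\end{align*}
and put $H_0=S^{-1}U^{-1}ZUS$. Each factor permutes the squares of the $\varepsilon$-grid by bounded translations.

Suppose that $v'=S(v)$ is at distance more than $(J^A+2J)\varepsilon$ from the coarse grid lines. Then $U$, $Z$ and $U^{-1}$ keep it in the same coarse square. Let $\alpha=\alpha(v_1')$ and $I=I(v_2')$. The shear $Z$ increases the digit $w$ by $\phi(\alpha,I)$, plus a possible carry of $1$. So $v''=U^{-1}ZUv'$ satisfies
$$h(v_2'')-h(v_2')\equiv\phi(\alpha,I)\ \text{ or }\ \phi(\alpha,I)+1\pmod J.$$
If both $v=S^{-1}v'$ and $H_0v=S^{-1}v''$ were in $\mathcal K$, then both $h(v_2')$ and $h(v_2'')$ would lie in $\mathcal B(\alpha,I)$. This contradicts the choice of $\phi$. Hence $\mathcal K\cap H_0^{-1}\mathcal K$ meets at most $C/\varepsilon$ grid squares in each unit square.

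Finally, mollify the five step functions at scale $\varepsilon^2$. This gives (1). The new composition $H$ agrees with $H_0$ outside the $\varepsilon^2$-neighborhood of the $\varepsilon$-grid, which gives (2).
\end{proof}

\subsection{Intersections of smaller dimension}
Let $1<r<\kappa$. Choose $\gamma\in(0,1/2)$ with $r(1+4\kappa\gamma)<\kappa$; then $r\gamma<1$. Put $\eta=\gamma^5$ and take $d\ge9\kappa\gamma^{-4}$. Choose $d_0<2$ so close to $2$ that
\begin{equation}\label{d0}
d_0(1+\eta)>2+\eta,\qquad 3\kappa(2-d_0)<\eta(2d_0-3).
\end{equation}

\begin{proposition}\label{pair}
For any $z^0,t^0,\sigma^0$, the delays and the perturbations can be chosen so that
$$\dim_H\big(E(f_0,y)\cap E(f_1,y)\cap V\big)\le n-2+d_0.$$
\end{proposition}
\begin{proof}
Write $z=z^0+(w,z^s)$ with $w\in\R^2$, and put $Q=(-\delta,\delta)^2$. We take $g_k(z)=\chi'(z-z^0)p_k(w)$. Here $\chi'$ is a fixed bump function, supported in $(-3\delta,3\delta)^{d+2}$ and equal to $1$ on $[-2\delta,2\delta]^{d+2}$. Since $T_i(k)\ge-3\kappa k/d-C$, this cutoff contributes the frequency $Ce^{3\kappa k/d}$.

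The $p_k$ will be so small that each $\id+p_k$ is a diffeomorphism of $\R^2$ and $\sum\sup|p_k|<\delta$. Then, on $V$, the map $\Psi_k$ in \eqref{conj} changes only $w$, and it does so by
$$\Phi_k=(\id+p_{k-1})\circ\dots\circ(\id+p_0).$$

In stage $j$ we construct a set $\mathcal X_j\subset Q$ with two properties.
\begin{enumerate}
\item[(i)] It has a cover with $\sum\operatorname{diam}^{d_0}<2^{-j}$.
\item[(ii)] If the $w$-coordinate of $x\in V$ is not in $\mathcal X_j$, then the $f_0$-orbit or the $f_1$-orbit of $x$ comes within $C/j$ of $y$.
\end{enumerate}
This suffices. By (ii), a point of $E(f_0,y)\cap E(f_1,y)\cap V$ has $w\in\limsup\mathcal X_j$. By (i), that set has dimension at most $d_0$.

\emph{Step 1: making $\Phi_k$ piecewise affine.} Use the delay $\ell$ at the first stop, and let $k$ be a free time between the first and second stops. Then $k$, $T_1(k)$ and $T_2(k)$ all equal $\ell+O(1)$. The diffeomorphism $\Phi_k$ comes from the earlier stages and does not depend on $\ell$.

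Cover $\Phi_k(Q)$ by finitely many grid squares of side $\varepsilon=e^{-\ell}$. For the square with center $c$, let $A_c$ be the affine approximation of $\Phi_k$ at $\Phi_k^{-1}(c)$. On this square put
$$p_k=\chi_c\cdot(A_c\circ\Phi_k^{-1}-\id).$$
Here $\chi_c$ is a cutoff supported in the square and equal to $1$ at distance more than $\varepsilon^{1+\eta}$ from its boundary. Then $|\partial^ip_k|\le C\varepsilon^{2-i(1+\eta)}$. So $g_k$ has amplitude $Ce^{-\ell}$ and frequency $Ce^{\gamma\ell}$, and its cost in Lemma \ref{cost} tends to $0$.

The new map $\Phi=\Phi_{k+1}$ agrees with one of the $A_c$ at every point of $Q$ outside a set covered by $C\varepsilon^{-2-\eta}$ sets of diameter $C\varepsilon^{1+\eta}$. We put this set into $\mathcal X_j$. By \eqref{d0}, its contribution to (i) tends to $0$. Fix $\ell$ large. From now on $\Phi$ and the finitely many $A_c$ are fixed.

\emph{Step 2: choosing five shears.} Take a new parameter $\ell$. At the stops $2,\dots,7$ use the delays $\ell_0,\dots,\ell_5$, where
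$$\ell_i=\gamma^{i-1}\ell\quad(1\le i\le5),\qquad \ell_0=\ell_1-\ell_2+\ell_3-\ell_4+\ell_5.$$
Then $a_1-a_2=O(1)$, $k_j\le3\ell+O(1)$ and $a_1\le3\kappa\ell+O(1)$. Restrict $\ell$ to a sequence along which $a_1-a_2$ converges. Put $\mathsf E=\operatorname{diag}(e^{a_1},e^{a_2})$ and define affine maps $\R^2\to\T$ by
$$\pi_*(v)=e^az^0+v,\qquad \pi_c(v)=e^az^0+\mathsf EA_c^{-1}\mathsf E^{-1}v.$$
Let $m$ be their number. Their linear parts converge to invertible matrices. Let $\mathcal D$ be the set of images of $e_1$ under these limits.

Apply Lemma \ref{sparse} with $J>2(mq_0)^2$. This gives $\theta,L,\rho$ independent of $\ell$. For large $\ell$, the hypothesis of Lemma \ref{separate} then holds with $K=K_L$ and $q=mq_0$. Apply that lemma with $\varepsilon=e^{-\eta\ell}$, obtaining $\mathcal K$ and $H$. For $1\le i\le5$, choose a free time $k$ just before the stop with delay $\ell_i$. At that time let $\id+p_k$ be the $i$th shear, conjugated by $\mathsf E^{-1}$. Then $\mathsf E\Phi_{k_j}=H\mathsf E\Phi$.

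\emph{Step 3: the cost.} Consider a horizontal shear, so that $i$ is odd and the next stop has rate $\langle\kappa,1\rangle$. Then
$$a_1-T_1(k)\ge\kappa\ell_i-C,\qquad a_2-T_2(k)\le(1+2\kappa\gamma)\ell_i+C.$$
Moreover $\varepsilon^{-2}\le e^{2\gamma\ell_i}$ and $e^{3\kappa k/d}\le Ce^{\ell_5}$. So $g_k$ has amplitude $Ce^{-\kappa\ell_i}$ and frequency $Ce^{(1+4\kappa\gamma)\ell_i}$. By the choice of $\gamma$, its cost tends to $0$. Vertical shears are treated symmetrically.

\emph{Step 4: properties \textup{(i)} and \textup{(ii)}.} Add to $\mathcal X_j$ all $w\in Q$ for which $v=\mathsf E\Phi(w)$ lies in $\mathcal K\cap H^{-1}\mathcal K$. These points are covered by $Ce^{2a_1}\varepsilon^{-3}$ sets of diameter $Ce^{-a_1}\varepsilon^2$. Their contribution to (i) is at most $Ce^{(2-d_0)a_1}\varepsilon^{2d_0-3}$, which tends to $0$ by \eqref{d0}.

Now let $w\notin\mathcal X_j$, and choose $c$ with $\Phi(w)=A_c(w)$. At time $k_j$, the point $e^az$ equals $\pi_c(v)$ on the $f_0$-orbit and $\pi_*(Hv)$ on the $f_1$-orbit, up to the error $e^a(0,z^s)$. This error tends to $0$ as $\ell\to\infty$. One of $v$ and $Hv$ is not in $\mathcal K$, so one of these two points is not in $K_L$. For large $\ell$, Lemma \ref{observe}(1) gives (ii). Fixing $\ell$ large completes the stage.
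\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main3}(2)]
Proposition \ref{pair} gives the statement about two maps. To get the global statement, cover the compact set
$$M_0\times\iota([-1/2,0]\times[-1,1])$$
by finitely many of the sets $V$. Take the corresponding pairs of maps, and let $E$ be the intersection of all their sets $E(f,y)$.

Let $\Omega=\iota((-\infty,-3)\times(-1,1))$. Every point of $M_0\times\Omega$ enters the compact set above under iteration, and until then all the maps agree along its orbit. Each set $E(f,y)$ is forward invariant under its own map. Hence
$$\dim_H\big(E\cap(M_0\times\Omega)\big)\le n-2+d_0.$$

The set $\Omega$ is the rectangle $(-\frac1{100},\frac1{100})\times(-e^{-3},0)$. Its four rotations by right angles cover a punctured neighborhood of $0\in\Sigma$. By compactness, $\Sigma\setminus\{0\}$ is covered by finitely many sets $h(\Omega)$, where $h$ is a smooth diffeomorphism of $\Sigma$ fixing $0$.

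Conjugate all our maps by these finitely many diffeomorphisms $\id\times h$. This preserves $y$, partial hyperbolicity and the numbers $\kappa(f)$. For the resulting finite family, $\bigcap_iE(f_i,y)$ lies in the union of $M_0\times\{0\}$ and a set of dimension at most $n-2+d_0$. So its dimension is less than $n$.
\end{proof}

\begin{remark}
Our examples use a nontrivial center bundle. We do not know whether Main Theorem \ref{main3} has an analogue for Anosov diffeomorphisms or expanding maps. We also do not know whether two maps suffice for the global inequality in part (2), or whether that inequality can hold when $\kappa(f_i)=r$.
\end{remark}

\begin{thebibliography}{BFKRW}
\bibitem[AGK]{AGK} J. An, L. Guan and D. Kleinbock, \emph{Nondense orbits on homogeneous spaces and applications to geometry and number theory}, arXiv:2001.05174.
\bibitem[BC]{BC} M. Ben-Or and R. Cleve, \emph{Computing algebraic formulas using a constant number of registers}, SIAM J. Comput. 21 (1992).
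\bibitem[BFK]{BFK} R. Broderick, L. Fishman and D. Kleinbock, \emph{Schmidt's game, fractals, and orbits of toral endomorphisms}, Ergodic Theory Dynam. Systems 31 (2011).
\bibitem[BFKRW]{BFKRW} R. Broderick, L. Fishman, D. Kleinbock, A. Reich and B. Weiss, \emph{The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. 153 (2012).
\bibitem[B]{B} D. Burguet, \emph{SRB measures for $C^\infty$ surface diffeomorphisms}, arXiv:2111.06651.
\bibitem[CV]{CV} E. Colli and E. Vargas, \emph{Non-trivial wandering domains and homoclinic bifurcations}, Ergodic Theory Dynam. Systems 21 (2001).
\bibitem[D]{D} S. G. Dani, \emph{On orbits of endomorphisms of tori and the Schmidt game}, Ergodic Theory Dynam. Systems 8 (1988).
\bibitem[F]{F} K. Falconer, \emph{Fractal Geometry}, Wiley, 1990.
\bibitem[FKMS]{FKMS} L. Fishman, D. Kleinbock, K. Merrill and D. Simmons, \emph{Intrinsic Diophantine approximation on manifolds: general theory}, arXiv:1509.05439.
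\bibitem[FSU]{FSU} L. Fishman, D. Simmons and M. Urba\'nski, \emph{Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces}, Mem. Amer. Math. Soc. 254 (2018).
\bibitem[HPS]{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem[HLWY]{HLWY} J. Huang, B. Li, B. Wang and N. Yuan, \emph{A winning approach to the intersections of twisted non-recurrent sets with fractals}, arXiv:2512.07686.
\bibitem[J]{J} H. Ji, \emph{Absolute winning properties of exceptional sets for rational maps}, arXiv:2610.27796.
\bibitem[KW1]{KW1} D. Kleinbock and B. Weiss, \emph{Modified Schmidt games and Diophantine approximation with weights}, Adv. Math. 223 (2010).
\bibitem[KW2]{KW2} D. Kleinbock and B. Weiss, \emph{Values of binary quadratic forms at integer points and Schmidt games}, Contemp. Math. 631 (2015).
\bibitem[Mc1]{Mc1} C. McMullen, \emph{Area and Hausdorff dimension of Julia sets of entire functions}, Trans. Amer. Math. Soc. 300 (1987).
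\bibitem[Mc2]{Mc2} C. McMullen, \emph{Winning sets, quasiconformal maps and Diophantine approximation}, Geom. Funct. Anal. 20 (2010).
\bibitem[S]{S} W. M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. 123 (1966).
\bibitem[T]{T} J. Tseng, \emph{Schmidt games and Markov partitions}, Nonlinearity 22 (2009).
\bibitem[U]{U} M. Urba\'nski, \emph{The Hausdorff dimension of the set of points with nondense orbit under a hyperbolic dynamical system}, Nonlinearity 4 (1991).
\bibitem[Wu1]{Wu1} W. Wu, \emph{Schmidt games and non-dense forward orbits of certain partially hyperbolic systems}, arXiv:1311.5309.
\bibitem[Wu2]{Wu2} W. Wu, \emph{Modified Schmidt games and non-dense forward orbits of partially hyperbolic systems}, arXiv:1504.01835.
\bibitem[Wu3]{Wu3} W. Wu, \emph{On non-dense orbits of certain non-algebraic dynamical systems}, arXiv:1507.08149.
\bibitem[Y]{Y} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987).
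\end{thebibliography}
\end{document}
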